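\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{parskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\QED}{\hfill$\square$\medskip}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\QED}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Boundary continuity and non-existence results for convex variational problems with $(p,q)$-growth in nonconvex domains}
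\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the scalar problem
\[
(P)\qquad \text{minimize }\int_\Om F(\na u)\,dx\quad\text{subject to } u=\varphi\text{ on }\pa\Om,
\]
where $\Om\subset\R^N$ is bounded, $\varphi$ is continuous and $F$ is convex with $(p,q)$-growth, $1<p\le q<\infty$. Minimizers are known to be continuous on $\ov\Om$ if $\Om$ is convex, or if $F$ is radial and $\Om$ is smooth. We show that this fails for general $F$ in smooth domains. In every dimension $N\ge4$ there is an analytic, strictly convex $F$ whose minimizer in a spherical shell, with constant data on each sphere, is discontinuous at two boundary points. The corresponding Dirichlet problem has no classical solution. On the other hand, in a $C^{1,\al}$ domain every minimizer attains its boundary values continuously if $q\le(1+\al)p$, with no smoothness or ellipticity assumption on $F$. This bound is optimal whenever $N>1+(1+\al)p$. For $q<(1+\al)p$ we also prove global H\"older continuity.
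\medskip

\noindent\textbf{Key words:} $(p,q)$-growth, nonhomogeneous operators, barriers, boundary continuity, non-existence results, H\"older regularity.
\medskip

\noindent\textit{2020 Mathematics Subject Classification:} 49N60, 35J25, 35J62, 35B65.
\end{abstract}

\section{Introduction}

In this article we ask whether the minimizers of the following problem take their boundary values continuously:
\[
(P)\qquad \min\Big\{\mathcal F(u):=\int_\Om F(\na u)\,dx\ :\ u\in W^{1,1}(\Om),\ u=\varphi\text{ on }\pa\Om\Big\}.
\]
Here $\Om\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain, $\varphi\in C(\pa\Om)$, and $F:\R^N\to\R$ is convex with
\begin{equation}\label{growth}
\nu|z|^p-L\le F(z)\le L(1+|z|^q),\qquad 1<p\le q<\infty,\quad \nu,L>0.
\end{equation}
For smooth $F$, the associated Dirichlet problem is
\begin{equation}\label{EL}
-\dv\big(\na F(\na u)\big)=0\ \text{ in }\Om,\qquad u=\varphi\ \text{ on }\pa\Om.
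\end{equation}
Condition \eqref{growth} is the $(p,q)$-growth condition of Marcellini \cite{Mar}. It describes, for instance, media whose response depends on the direction. Writing $z=(z',z_N)\in\R^{N-1}\times\R$, a model case is
\begin{equation}\label{model}
F_{p,q}(z)=\frac1p(1+|z|^2)^{p/2}+\frac1q(1+|z'|^2)^{q/2}.
\end{equation}

For $p=q$, continuity up to the boundary follows from De Giorgi's method, see \cite{Giu}. For $p<q$, Giaquinta \cite{Gia} and Marcellini \cite{Mar} found unbounded local minimizers. Their singular sets reach the boundary, where the data are unbounded too, so these examples do not apply to continuous $\varphi$. For the interior theory under restrictions on $q/p$ we refer to De Filippis and Mingione \cite{DM} and the references there.

In convex domains no restriction on the growth is needed. Stampacchia \cite{Sta} obtained Lipschitz minimizers under the bounded slope condition, and Clarke \cite{Cla} studied a one-sided version of it. Bousquet, Mariconda and Treu \cite{BMT} proved H\"older continuity for Lipschitz data. Subsequently, Bousquet \cite{Bou1,Bou2} proved that, for convex superlinear $F$ and continuous $\varphi$, minimizers are continuous on $\ov\Om$ when $\Om$ is convex. Boundary gradient bounds for systems with $(p,q)$-growth in convex domains are given in \cite{BDMS,DP}.

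Much less is known when $\Om$ is not convex. If $F(z)=f(|z|)$ and $\Om$ satisfies a uniform exterior sphere condition, continuity is proved in \cite{Bou2}, and Lipschitz bounds in \cite{BMSV}. For non-radial $F\in C^2$ satisfying
\begin{equation}\label{ell}
\nu(1+|z|^2)^{\frac{p-2}2}|\xi|^2\le \na^2F(z)\xi\cdot\xi\le L(1+|z|^2)^{\frac{q-2}2}|\xi|^2,
\end{equation}
the barriers of Serrin \cite{Ser} (see \cite[Theorem 14.1]{GT}) apply in $C^2$ domains when $q\le p+1$. Irving and Koch \cite{IK} obtained global Sobolev regularity for relaxed minimizers under dimension dependent bounds on $q/p$. Non-solvability in nonconvex domains is classical for equations of minimal surface type \cite{Ser}, but there the integrand has linear growth and even the trace may be lost. These works leave open the following question:
\begin{center}
\emph{If $F$ is strictly convex and superlinear, and $\Om$ and $\varphi$ are smooth,\\ is the minimizer of $(P)$ continuous on $\ov\Om$?}
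\end{center}
We know of no earlier proof or counterexample. We answer the question in the negative, and we find the optimal dimension-free bound on $q/p$ under which the answer is positive.

Explicit barriers were used by Giacomoni, Kumar and Sreenadh \cite{GKS}, who treated the singular equation $-\Delta_pu-\Delta_qu=f(x)u^{-\de}$. Since their operator is not homogeneous, they wrote barriers directly as functions of a shifted distance, estimated the two phases separately, and let the dominant phase absorb the other. This gave them H\"older regularity up to the boundary and, on removing the shift, a non-existence theorem.

For non-existence, in a similar spirit, we build a regularized subsolution from the distance to an axis and the distance to a tangent plane. Its $q$-phase absorbs its $p$-phase near the axis. For continuity, we compare $u$ with the sum of two distance functions, one from a shifted tangent plane and one measured in a gauge adapted to $F$. As $F$ is merely convex, we cannot check that this sum is a supersolution. Instead, we bound the error in the comparison by combining Stampacchia's truncation method with the centred sections of Caffarelli \cite{Caf}.

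We use the following notions.

\begin{Definition}
A function $u\in W^{1,1}(\Om)$ with trace $\varphi$ is a minimizer of $(P)$ if $\mathcal F(u)<\infty$ and $\mathcal F(u)\le\mathcal F(v)$ for all $v\in u+W^{1,1}_0(\Om)$. It attains its boundary value at $y\in\pa\Om$ if
\[
\lim_{t\to0}\ \esup_{\Om\cap B_t(y)}|u-\varphi(y)|=0.
\]
\end{Definition}

We always assume that $\varphi$ is the trace of some function of finite energy, as is the case for Lipschitz $\varphi$. Minimizers then exist by the direct method, and they are unique if $F$ is strictly convex.

\begin{Definition}
Let $\al\in(0,1]$. We say that $\Om$ satisfies $(E_\al)$ if there is $\Gamma\ge0$ such that for every $y\in\pa\Om$ there is a unit vector $e$ with
\begin{equation}\label{ext}
(x-y)\cdot e\ge-\Gamma|x-y|^{1+\al}\quad\text{for all }x\in\Om.
\end{equation}
\end{Definition}

Bounded $C^{1,\al}$ domains satisfy $(E_\al)$, and the uniform exterior sphere condition implies $(E_1)$. Our continuity result is the following.

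\begin{Theorem}\label{thm1}
Let $\Om$ satisfy $(E_\al)$, and let $F$ be convex and satisfy \eqref{growth} with
\[
q\le(1+\al)p.
\]
Then every minimizer of $(P)$ attains its boundary value at every point of $\pa\Om$. Moreover, $(P)$ has a minimizer in $C(\ov\Om)$. In particular, if $F$ is strictly convex, the unique minimizer belongs to $C(\ov\Om)$.
\end{Theorem}

For the non-existence result, consider the $C^{1,\al}$ domain
\[
\Om_\al=\{x\in\R^N:\ |x|<2,\ |x'|^{1+\al}+x_N^2>1\}.
\]
Note that $\Om_1$ is the spherical shell $\{1<|x|<2\}$. Let $\varphi_M=M$ on $\{|x|=2\}$ and $\varphi_M=0$ on the inner component of $\pa\Om_\al$.

\begin{Theorem}\label{thm2}
Let $\al\in(0,1]$, $p>1$ and $(1+\al)p<q<N-1$. Take $\Om=\Om_\al$, $F=F_{p,q}$ and $\varphi=\varphi_M$. There is $M_0>0$ such that the following hold for all $M\ge M_0$.
\begin{enumerate}
\item[(i)] The minimizer $u$ of $(P)$ satisfies $u\ge1$ a.e. in $\Om\cap\{|x_N|>1\}$. It fails to attain its boundary value at the two points $\pm e_N$, and only there.
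\item[(ii)] Problem \eqref{EL} has no solution in $C^2(\Om)\cap C(\ov\Om)$.
\end{enumerate}
\end{Theorem}

The two theorems together give the optimal range.

\begin{Corollary}\label{cor}
Let $\al\in(0,1]$, $1<p\le q$ and $N>1+(1+\al)p$. The following are equivalent.
\begin{enumerate}
\item[(1)] For every bounded $C^{1,\al}$ domain, every strictly convex $F$ satisfying \eqref{growth} with some $\nu,L$, and every Lipschitz $\varphi$, the minimizer of $(P)$ belongs to $C(\ov\Om)$.
\item[(2)] $q\le(1+\al)p$.
\end{enumerate}
\end{Corollary}

Below the threshold we have a quantitative statement.

\begin{Theorem}\label{thm3}
In the setting of Theorem \ref{thm1}, let $q<(1+\al)p$ and $\varphi\in C^{0,\beta}(\pa\Om)$ with $\beta\in(0,1]$. Then $(P)$ has a minimizer in $C^{0,\vartheta}(\ov\Om)$, where $\vartheta\in(0,1)$ depends only on $N,p,q,\al,\beta$.
\end{Theorem}

\begin{Remark}
For $\al=1$, Theorem \ref{thm2} applies in every dimension $N\ge4$, for example with $p=5/4$ and $q=11/4$. The integrand is analytic and satisfies \eqref{ell}, so ellipticity does not improve the threshold $q=2p$. For $p=2$, $q=6$ and $N\ge8$, the integrand is a uniformly convex polynomial, and the equation which is not classically solvable in the shell is
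\[
\Delta u+\dv_{x'}\big((1+|\na_{x'}u|^2)^2\,\na_{x'}u\big)=0.
\]
\end{Remark}

\begin{Remark}
We do not determine the optimal range when $N\le1+(1+\al)p$. In particular, for smooth domains in dimensions $2$ and $3$, we answer the question above only when $q\le2p$. Some condition on $N$ is necessary in Corollary \ref{cor}, since Morrey's embedding gives continuity for all $q$ when $p>N$.
\end{Remark}

To sum up, the new contributions are the following.\\
(i) A discontinuous minimizer of an autonomous, scalar, strictly convex problem in which the integrand, the domain and the data are all analytic.\\
(ii) Continuity in smooth nonconvex domains for $q\le2p$, for every convex integrand. Serrin's barriers require \eqref{ell} and the stronger condition $q\le p+1$.\\
(iii) The exact relation $q/p\le1+\al$ between the growth of $F$ and the regularity of $\pa\Om$, including the case of equality.

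The paper is organized as follows. Section 2 contains the proof of Theorem \ref{thm1}. In Section 3 we construct the subsolution and prove Theorem \ref{thm2} and Corollary \ref{cor}. In Section 4 we prove Theorem \ref{thm3}.

\section{Continuity results}

Subtracting an affine function from $F$ does not change the minimizers, and it preserves \eqref{growth} with new constants $\nu,L$. Hence in this section and in Section 4 we assume
\[
F\ge F(0)=0.
\]
A \emph{section} of $F$ is a set $S=\{z:F(z)\le\ell(z)\}$, where $\ell$ is affine and $\max(\ell-F)>0$. Since $F$ is superlinear, $S$ is a convex body. For a convex body $K$ with $0$ in its interior, we write $H_K(x)=\max_{z\in K}x\cdot z$ and $K^\circ=\{H_K\le1\}$. The function $H_K$ is nonnegative and Lipschitz, and $\na H_K\in K$ a.e. We recall two facts from convex geometry, see \cite{Sch}.
\begin{enumerate}
\item[(G1)] (John) Every convex body contains an ellipsoid whose dilation by the factor $N$ about its centre contains the body.
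\item[(G2)] (Minkowski, Blaschke--Santal\'o) If the centroid of $K$ is $0$, then $-K\subset NK$ and $|K|\,|K^\circ|\le|B_1|^2$.
\end{enumerate}

We begin with a comparison estimate whose constant does not depend on $F$.

\begin{Lemma}\label{lem1}
Let $u$ be a minimizer, $S$ a section of $F$, and $\omega$ a Lipschitz function with $\na\omega\in S$ a.e. Let $U\subset\R^N$ be open, and suppose that $v:=(u-\omega)^+\chi_U\in W^{1,1}_0(\Om)$. Then
\[
\esup_\Om v\le C(N)\big(|S|\,|\{v>0\}|\big)^{1/N}.
\]
\end{Lemma}

\begin{proof}
Write $S=\{F\le\ell\}$, $\tau=\max(\ell-F)$ and $\tilde F=F-\ell+\tau$. Then $\tilde F\ge0$, $S=\{\tilde F\le\tau\}$, and $\tilde F(z_*)=0$ for some $z_*\in S$. For $k\ge0$, put $v_k=(v-k)^+$ and $\mu(k)=|\{v>k\}|$. The competitor $u-v_k$ has gradient $\na\omega$ a.e. in $\{v>k\}$ and $\na u$ a.e. elsewhere. By minimality and the identity $\int_\Om\na v_k=0$,
\begin{equation}\label{en}
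\int_{\{v>k\}}\tilde F(\na u)\le\int_{\{v>k\}}\tilde F(\na\omega)\le\tau\mu(k).
\end{equation}
By (G1), there is an invertible matrix $A$ such that $AS$ contains a unit ball and has diameter at most $2N$. In particular, $|\det A|\,|S|\ge|B_1|$. If $\tilde F(z)=\la\tau$ with $\la\ge1$, then $z_*+(z-z_*)/\la\in S$ by convexity. Hence
\[
|A(z-z_*)|\le2N\big(1+\tilde F(z)/\tau\big)\quad\text{for all }z\in\R^N.
\]
Since also $|A(\na\omega-z_*)|\le2N$, \eqref{en} gives $\int|A\na v_k|\le6N\mu(k)$. We extend $v_k$ by zero and apply the H\"older and Sobolev inequalities to $y\mapsto v_k(A^ty)$. This yields
\[
\int v_k\le C\Big(\frac{\mu(k)}{|\det A|}\Big)^{1/N}\int|A\na v_k|\le C_*\big(|S|\mu(k)\big)^{1/N}\mu(k),
\]
with $C_*=C_*(N)$. As $t\mu(k+t)\le\int v_k$, raising the level $k$ by $t=2C_*(|S|\mu(k))^{1/N}$ reduces $\mu$ by at least one half. Starting from $k=0$, the sum of these increments is at most $2C_*(|S|\mu(0))^{1/N}\sum_{j\ge0}2^{-j/N}$. The lemma follows.
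\end{proof}

Next, we describe the centred sections of \cite{Caf} in terms of second differences.

\begin{Lemma}\label{lem2}
Let $z_0\in\R^N$, $\tau>0$ and $\Theta(z)=F(z_0+z)+F(z_0-z)-2F(z_0)$. There is a convex body $K$ with centroid $0$ such that $z_0+K$ is a section of $F$, and
\begin{enumerate}
\item[(i)] if $z\in K$ and $-z\in K$, then $\Theta(z)\le2\tau$;
\item[(ii)] if $\Theta(z)\le\tau$, then $z\in(N+1)K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\xi\in\R^N$, let $G_\xi(z)=F(z_0+z)-F(z_0)-\xi\cdot z$ and
\[
\Psi(\xi)=\int_{\R^N}(\tau-G_\xi(z))^+dz.
\]
This is finite because $F$ is superlinear. For some $\varrho>0$ we have $G_0\le\tau$ in $B_\varrho$, so $\Psi(\xi)\ge\int_{B_\varrho}(\xi\cdot z)^+dz\to\infty$ as $|\xi|\to\infty$. The set $\{G_\xi=\tau\}$ is the boundary of a convex body and has measure zero. Thus $\Psi$ is differentiable, with $\na\Psi(\xi)=\int_{\{G_\xi\le\tau\}}z\,dz$. Let $\xi$ minimize $\Psi$, and set $G=G_\xi$ and $K=\{G\le\tau\}$. Then $K$ has centroid $0$.

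Assertion (i) follows from $\Theta(z)=G(z)+G(-z)$. If $z\in K$, then $-z/N\in K$ by (G2), and
\[
0=(N+1)G(0)\le G(z)+NG(-z/N)\le G(z)+N\tau.
\]
Since $G>\tau$ outside $K$, we have $G\ge-N\tau$ everywhere. So $\Theta(z)\le\tau$ implies $G(z)\le(N+1)\tau$, and then $G(z/(N+1))\le\tau$ by convexity.
\end{proof}

The growth condition enters through the next lemma. It provides sections which are short in a given direction and still contain a large ball.

\begin{Lemma}\label{lem3}
Let $\kappa=2q/(p-1)$. There are constants $c_0>0$ and $C_1,T_0\ge1$, depending only on $N,p,q,\nu,L$, with the following property. For every unit vector $e$ and every $T\ge T_0$ there is $\La\in[T,C_1T^\kappa]$ such that, for each $\e\in(0,1/2]$, $F$ has a section $\La e+K$ for which
\begin{enumerate}
\item[(i)] $K$ has centroid $0$ and contains the ball of radius $c_0\e^2\La^{p/q}$ about $0$;
\item[(ii)] at least one of the points $\pm\e\La e$ is not in $K$.
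\end{enumerate}
\end{Lemma}

\begin{proof}
Set $f(\la)=F(\la e)$, $\bar p=(1+p)/2$ and $a=L(1+(2T)^q)$. Let $\La$ minimize $f(\la)-a\la^{\bar p}$ over $\la\ge0$. A minimum point exists since $\bar p<p$. This function is at least $-aT^{\bar p}$ on $[0,T]$, while its value at $2T$ is at most $a-a(2T)^{\bar p}<-aT^{\bar p}$. Hence $\La>T$ and $f(\La)\le t:=a\La^{\bar p}$. By \eqref{growth},
\begin{equation}\label{tlow}
\nu\La^p\le t+L\le2t.
\end{equation}
In particular $\La^{p-\bar p}\le2a/\nu$, which gives $\La\le C_1T^\kappa$.

Let $\Theta$ be as in Lemma \ref{lem2} with $z_0=\La e$, and let $D=\Theta(\e\La e)$. From $f(\la)-f(\La)\ge a(\la^{\bar p}-\La^{\bar p})$ we obtain
\begin{equation}\label{Dlow}
D\ge t\big((1+\e)^{\bar p}+(1-\e)^{\bar p}-2\big)\ge c_1\e^2t,\qquad f(\La)-f((1-\e)\La)\le\bar p\,\e t,
\end{equation}
where $c_1=c_1(p)>0$. Fix $c_2\in(0,1)$ with $2c_2\big(1+(\bar p+1)/c_1\big)\le1/4$. Put $s=c_2\e^2\le\e$ and $\theta=s/(1+s)\in[s/2,s]$. By convexity and \eqref{Dlow},
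\[
f((1+s)\La)-f(\La)\le\frac s\e\big(f((1+\e)\La)-f(\La)\big)\le\frac s\e(D+\bar p\,\e t).
\]
Since $\La e\pm z=(1-\theta)(1+s)\La e+\theta(\pm z/\theta)$ and $f\ge0$, we also have
\[
F(\La e\pm z)\le f((1+s)\La)+sL\big(1+(2|z|/s)^q\big).
\]
Choose $T_0$ and $c_3$ so that $L\le\nu T_0^p/4$ and $L(2c_3/c_2)^q=\nu/4$. If $|z|\le c_3\e^2\La^{p/q}$, then $L(1+(2|z|/s)^q)\le t$ by \eqref{tlow}. For such $z$, the last three displays give
\[
\Theta(z)\le2c_2\big(\e D+(\bar p+1)\e^2t\big)\le D/4.
\]
Now apply Lemma \ref{lem2} with $\tau=D/4$. We get (i) with $c_0=c_3/(N+1)$, and (ii) holds because $\Theta(\e\La e)=4\tau$.
\end{proof}

We can now estimate minimizers near the boundary. Set
\[
\sigma=(1+\al)\frac pq-1.
\]

\begin{Proposition}\label{prop}
Suppose that \eqref{ext} holds at $y=0\in\pa\Om$. Let $T\ge T_0$, and let $\La$ be given by Lemma \ref{lem3}. Let $\e\in(0,1/2]$, $h>0$, $m\in\R$ and
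\[
R=\frac{2h}{c_0\e^2\La^{p/q}}.
\]
Let $u$ be a minimizer with $u\le m$ a.e. in $\Om\cap B_R$, and let $\varphi\le m-h$ on $\pa\Om\cap B_R$. Then, for a.e. $x\in\Om\cap B_{R/2}$,
\begin{equation}\label{step}
u(x)\le m-h+\La|x|+C_0h\big(\e^{1/N}+\Gamma h^\al\e^{-4}\La^{-\sigma}\big),
\end{equation}
where $C_0$ depends only on $N,p,q,\nu,L$.
\end{Proposition}

\begin{proof}
Let $S=\La e+K$ be the section of Lemma \ref{lem3}, so that $H_K(x)\ge2h|x|/R$. The function $d(x)=x\cdot e+\Gamma R^{1+\al}$ is nonnegative in $\ov\Om\cap B_R$ by \eqref{ext}. For $x_0\in B_{R/2}$, define
\[
\omega(x)=m-h+\La d(x)+H_K(x-x_0).
\]
Then $\na\omega\in S$ a.e. We have $\omega\ge\varphi$ on $\pa\Om\cap B_R$, and $\omega\ge m$ at the points of $\Om\cap B_R$ with $|x|\ge|x_0|+R/2$. Therefore $v=(u-\omega)^+\chi_{B_R}\in W^{1,1}_0(\Om)$. Up to a null set,
\[
\{v>0\}\subset(x_0+hK^\circ)\cap\{0\le d\le h/\La\}.
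\]
Since $K^{\circ\circ}=K$, Lemma \ref{lem3}(ii) gives a point $x\in K^\circ$ with $|x\cdot e|>1/(\e\La)$. So the body $x_0+hK^\circ$ has width at least $h/(\e\La)$ in the direction $e$. It contains the two cones that join any slice orthogonal to $e$ to its extreme points in the directions $\pm e$. Hence each such slice has area at most $N\e\La h^{-1}|hK^\circ|$. Integrating over the slab and using (G2), we get
\[
|S|\,|\{v>0\}|\le N\e h^N|K|\,|K^\circ|\le N|B_1|^2\e h^N.
\]
By Lemma \ref{lem1}, $u\le\omega+C(N)h\e^{1/N}$ a.e. in $\Om\cap B_R$. Taking the infimum over $x_0$ in a countable dense subset of $B_{R/2}$ removes the term $H_K$ for $x\in B_{R/2}$. Finally,
\[
\La d(x)\le\La|x|+\Gamma\La R^{1+\al}\le\La|x|+C\Gamma h^{1+\al}\e^{-4}\La^{-\sigma},
\]
and \eqref{step} follows.
\end{proof}

To pass from the boundary to the interior we use the Haar--Rado argument, in the form given by Mariconda and Treu \cite{MT}. We include the short proof. For a bounded minimizer $u$, let
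\[
\varpi_u(t)=\sup_{y\in\pa\Om}\ \esup_{\Om\cap B_t(y)}|u-\varphi(y)|.
\]

\begin{Lemma}\label{lem4}
All minimizers are bounded. There is a minimizer $u$ such that, for every $\zeta\in\R^N\setminus\{0\}$,
\begin{equation}\label{HR}
|u(x+\zeta)-u(x)|\le2\varpi_u(2|\zeta|)\quad\text{for a.e. }x\in\Om\cap(\Om-\zeta).
\end{equation}
\end{Lemma}

\begin{proof}
Lemma \ref{lem1} with $\omega\equiv\max\varphi$, $S=\{F\le1\}$ and $U=\R^N$ bounds any minimizer $u$ from above. Since $-u$ is a minimizer for the integrand $F(-z)$, $u$ is also bounded from below.

The set of minimizers is bounded, closed and convex in $W^{1,p}(\Om)$. So it contains an element $u$ which maximizes $\int_\Om u$. Let $V=\Om\cap(\Om-\zeta)$, and set
\[
w=\big(u(\cdot+\zeta)-u-2\varpi_u(2|\zeta|)\big)^+\ \text{ in }V,\qquad w=0\ \text{ outside }V.
\]
If $x\in V$ and $\operatorname{dist}(x,\pa V)<|\zeta|$, then $x$ and $x+\zeta$ both lie in $B_{2|\zeta|}(y)$ for some $y\in\pa\Om$. Hence $w$ vanishes a.e. near $\pa V$, and both $u+w$ and $u-w(\cdot-\zeta)$ are competitors. Moreover,
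\[
\mathcal F(u+w)-\mathcal F(u)=\int_{\{w>0\}}\big[F(\na u(x+\zeta))-F(\na u(x))\big]dx=\mathcal F(u)-\mathcal F(u-w(\cdot-\zeta)).
\]
The left side is nonnegative and the right side is nonpositive. Thus $u+w$ is a minimizer, and the choice of $u$ forces $w=0$. The same argument with $-\zeta$ completes the proof of \eqref{HR}.
\end{proof}

\textbf{Proof of Theorem \ref{thm1}}: Here $\sigma\ge0$. Let $u$ be a minimizer and $y\in\pa\Om$. We may assume $y=0$. By Lemma \ref{lem4}, the number
\[
m_0=\lim_{t\to0}\ \esup_{\Om\cap B_t}u
\]
is finite. Suppose that $m_0>\varphi(0)$. First fix $\e\in(0,1/2]$ with $C_0\e^{1/N}\le1/4$. Then fix $h\in(0,m_0-\varphi(0))$ with $C_0\Gamma h^\al\e^{-4}\le1/4$, and put $m=m_0+h/4$. As $T\to\infty$, the radius $R$ in Proposition \ref{prop} tends to $0$. Since $m>m_0$ and $m-h>\varphi(0)$, the hypotheses of that proposition hold for large $T$. Using $\La^{-\sigma}\le1$, we obtain
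\[
u(x)\le m_0-\frac h4+\La|x|\quad\text{a.e. in }\Om\cap B_{R/2}.
\]
This contradicts the definition of $m_0$, so $m_0\le\varphi(0)$. The same argument for $-u$ shows that $u$ attains its boundary value at $0$.

Since $\pa\Om$ is compact and $\varphi$ is uniformly continuous, it follows that $\varpi_u(t)\to0$ as $t\to0$. If $u$ is the minimizer of Lemma \ref{lem4}, its mollifications satisfy \eqref{HR} wherever they are defined, and so they are equicontinuous. Thus $u$ has a uniformly continuous representative, which extends to $\ov\Om$ with boundary values $\varphi$.\QED

\begin{Remark}\label{rem}
In the proof that $u$ attains its boundary value at $y$, the lower bound in \eqref{growth} was used only through the superlinearity of $F$ and along the line $\R e$. So, for any $p$ and $q$, the boundary value is attained at $y$ in each of the following cases.
\begin{enumerate}
\item[(a)] \eqref{ext} holds at $y$, and $F(\la e)\ge\nu'|\la|^q-L'$ for all $\la\in\R$ and some $\nu',L'>0$. Indeed, we may then replace $p$ by $q$.
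\item[(b)] \eqref{ext} holds at $y$ with $\Gamma=0$. Indeed, the last term in \eqref{step} then vanishes.
\end{enumerate}
\end{Remark}

\section{Construction of a subsolution and non-existence result}

In this section $F=F_{p,q}$ and $(1+\al)p<q<N-1$. The construction is suggested by Lebesgue's spine. At the scales natural for $F$, the inner obstacle looks near its pole like a thin neighbourhood of a half-line, and a line has zero $q$-capacity when $q<N-1$.

We choose successively $b\in(1+\al,q/p)$, $k\in(0,1)$ and $\ga\in(0,1)$ such that
\begin{equation}\label{par}
(q-1)(1+bk)<N-2,\qquad \ga<k(b-1-\al),\qquad \ga(q-p)<q-bp.
\end{equation}
We also fix an integer $n\ge3$ with $n-1\ge1/(p-1)$. For $\de\in(0,1)$, $s>0$ and $y\in\R$, let
\[
Q(s,y)=s^{\ga-1}\Big(1+\frac{(y^+)^n+\de}{s^{bn}}\Big)^{k/n}.
\]
Given $r\in\R$, write $\rho=|x'|$ and $y=r-x_N$. For $0<\rho<1$, define the $C^2$ function
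\begin{equation}\label{w}
w_\de(x)=1+\frac1\ga-\int_\rho^1Q(s,y)\,ds.
\end{equation}

\begin{Lemma}\label{lem5}
There is $\rho_0\in(0,1/2)$, independent of $\de$ and $r$, such that
\[
\dv\big(\na F(\na w_\de)\big)>0\quad\text{in }\{0<\rho<\rho_0\}.
\]
\end{Lemma}

\begin{proof}
Write $w=w_\de$. The constants below do not depend on $\de$, $r$ or $y$. Since $w_\rho=Q(\rho,y)$, direct differentiation gives
\begin{equation}\label{d1}
w_\rho\ge\rho^{\ga-1},\qquad -(1+bk)\frac{w_\rho}\rho\le w_{\rho\rho}\le0.
\end{equation}
For $y\le0$, the derivatives $w_y$, $w_{\rho y}$ and $w_{yy}$ vanish, and the terms below which contain $1/y$ are to be omitted. For $y>0$ we have $Q_y=kQ\,y^{n-1}/(s^{bn}+y^n+\de)$. Hence
\[
0<Q_y\le Q/y,\qquad |Q_{yy}|\le2nQ_y/y.
\]
Moreover, with $\varsigma=ys^{-b}$ and any $\theta\in[0,n-1]$,
\[
Q_y\le s^{\ga-1-b}(1+\varsigma^n)^{\frac kn-1}\varsigma^{n-1}\le s^{\ga-1-b}\varsigma^\theta.
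\]
Therefore
\begin{equation}\label{d2}
|w_{\rho y}|\le\frac{w_\rho}y,\qquad |w_{yy}|\le2n\frac{|w_y|}y,\qquad |w_y|\le Cy^\theta\rho^{\ga-b-b\theta}.
\end{equation}
We write $\dv(\na F(\na w))=I_q+I_p$ and estimate the two phases separately.

\textbf{Step I}: The $q$-phase is
\[
I_q=(1+w_\rho^2)^{\frac{q-2}2}\Big[\frac{1+(q-1)w_\rho^2}{1+w_\rho^2}\,w_{\rho\rho}+(N-2)\frac{w_\rho}\rho\Big].
\]
By \eqref{d1}, $w_\rho\to\infty$ uniformly as $\rho\to0$, so the coefficient of $w_{\rho\rho}$ tends to $q-1$. Using \eqref{d1} and the first inequality in \eqref{par}, we find $c>0$ such that, for small $\rho$,
\begin{equation}\label{Iq}
I_q\ge c\,\frac{w_\rho^{q-1}}\rho.
\end{equation}

\textbf{Step II}: With $J=(1+|\na w|^2)^{1/2}$, the $p$-phase is
\[
I_p=J^{p-2}\Big(w_{\rho\rho}+(N-2)\frac{w_\rho}\rho+w_{yy}\Big)+(p-2)J^{p-4}\big(w_\rho^2w_{\rho\rho}+2w_\rho w_yw_{\rho y}+w_y^2w_{yy}\big).
\]
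By \eqref{d1} and \eqref{d2},
\begin{equation}\label{Ip}
|I_p|\le CJ^{p-2}\Big(\frac{w_\rho}\rho+\frac{|w_y|}y\Big).
\end{equation}
Let $W=\rho^{1-b}w_\rho$, so that $W\ge w_\rho$ and $W\ge\rho^{\ga-b}\ge1$. Taking $\theta=0$, $1$ and $1/(p-1)$ in \eqref{d2}, we obtain respectively
\[
J\le CW,\qquad \frac{|w_y|}y\le CW\rho^{-b},\qquad \frac{|w_y|^{p-1}}y\le CW^{p-1}\rho^{-b}.
\]
If $p\ge2$, we insert the first two bounds in \eqref{Ip}. If $p<2$, we use $J^{p-2}w_\rho\le w_\rho^{p-1}$, $J^{p-2}|w_y|\le|w_y|^{p-1}$ and the third bound. In both cases,
\[
|I_p|\le CW^{p-1}\rho^{-b}=C\,\frac{w_\rho^{q-1}}\rho\,w_\rho^{p-q}\rho^{-(b-1)p}\le C\,\frac{w_\rho^{q-1}}\rho\,\rho^{\,q-bp-\ga(q-p)}.
\]
The last exponent is positive by \eqref{par}. Comparing with \eqref{Iq}, we get $I_q+I_p>0$ for small $\rho$.
\end{proof}

\begin{Lemma}\label{lem6}
After reducing $\rho_0$, independently of $\de$ and $r$, the following hold in $\{0<\rho<\rho_0\}$.
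\begin{enumerate}
\item[(i)] $w_\de\le1+1/\ga$, and $w_\de\to-\infty$ as $\rho\to0$, uniformly in $y$ for fixed $\de$.
\item[(ii)] $w_\de\le0$ wherever $y\ge\rho^{1+\al}$.
\item[(iii)] If $y\le0$, then $w_\de\to1+\rho^\ga/\ga$ as $\de\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Set $\eta=bk-\ga$. By \eqref{par}, $\eta>(1+\al)k>0$. Assertion (i) follows from $Q\ge\de^{k/n}s^{-1-\eta}$. If $y\ge\rho^{1+\al}$, then $Q\ge y^ks^{-1-\eta}$, and so
\[
\int_\rho^1Q\,ds\ge y^k\int_\rho^{2\rho}s^{-1-\eta}ds\ge c\,\rho^{(1+\al)k-\eta}.
\]
This exceeds $1+1/\ga$ for small $\rho$, which proves (ii). Finally, if $y\le0$, then $Q\to s^{\ga-1}$ uniformly on $[\rho,1]$ as $\de\to0$. This gives (iii).
\end{proof}

\textbf{Proof of Theorem \ref{thm2}}: Fix $r>0$ with $2r<\rho_0$ and $2r^\al\le1$. Let $M_0=(1+1/\ga)/r$ and $M\ge M_0$. The change of variables $u_r(x)=ru(x/r)$ takes minimizers and classical solutions in $\Om_\al$ to minimizers and classical solutions in $\Om'=r\Om_\al$. The new boundary values are $0$ on the inner component and $rM\ge1+1/\ga$ on the outer one.

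Let $w_\de$ be given by \eqref{w} with this $r$, and set $w_\de=-\infty$ on the axis $\{\rho=0\}$. Note that $\ov{\Om'}\subset\{\rho<\rho_0\}$. On the inner component of $\pa\Om'$,
\[
(\rho/r)^{1+\al}=1-(x_N/r)^2\le2y/r,
\]
and hence $y\ge\rho^{1+\al}$. By Lemma \ref{lem6}(i) and (ii), $w_\de$ lies below the boundary data on all of $\pa\Om'$.

To prove (i), note that $u_r$ is bounded by Lemma \ref{lem4}. So $v=(w_\de-u_r)^+$ vanishes near the axis and belongs to $W^{1,1}_0(\Om')$. Minimality, convexity and an integration by parts give
\[
0\ge\int_{\{v>0\}}\big[F(\na u_r)-F(\na w_\de)\big]\ge-\int_{\Om'}\na F(\na w_\de)\cdot\na v=\int_{\Om'}v\,\dv\big(\na F(\na w_\de)\big).
\]
By Lemma \ref{lem5}, $v=0$, that is, $u_r\ge w_\de$ a.e. Letting $\de\to0$ and using Lemma \ref{lem6}(iii), we get $u_r\ge1$ a.e. in $\Om'\cap\{x_N>r\}$. Hence $u\ge1/r\ge1$ a.e. in $\Om_\al\cap\{x_N>1\}$. By uniqueness, $u$ is even in $x_N$, so the same bound holds for $x_N<-1$. Since $\varphi_M(\pm e_N)=0$, the boundary value is not attained at $\pm e_N$.

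At every other point of the inner boundary, the unit normal $e$ has $e'\ne0$. Then $F(\la e)\ge|e'|^q|\la|^q/q$, and Remark \ref{rem}(a) applies. On the outer sphere, Remark \ref{rem}(b) applies. This proves (i).

To prove (ii), suppose that $u$ is a classical solution. If $w_\de-u_r$ were positive somewhere, it would attain its maximum at a point of $\Om'$ off the axis. At that point $\na w_\de=\na u_r$ and $\na^2w_\de\le\na^2u_r$. Therefore
\[
0<\operatorname{tr}\big(\na^2F(\na w_\de)\na^2w_\de\big)\le\operatorname{tr}\big(\na^2F(\na u_r)\na^2u_r\big)=0,
\]
which is impossible. Thus $u_r\ge w_\de$, and as before $u\ge1$ in $\Om_\al\cap\{x_N>1\}$. This contradicts the continuity of $u$ at $e_N$.\QED

\textbf{Proof of Corollary \ref{cor}}: Theorem \ref{thm1} shows that (2) implies (1). If $q>(1+\al)p$, choose $q_0$ with $(1+\al)p<q_0<\min\{q,N-1\}$. The integrand $F_{p,q_0}$ is strictly convex and satisfies \eqref{growth} with exponents $p$ and $q$. By Theorem \ref{thm2}, (1) fails.\QED

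\section{H\"older regularity}

When $\sigma>0$, Proposition \ref{prop} can be applied with $h$ larger than the oscillation of $u$ and with $\e$ a negative power of $\La$. A single application then gives a power decay.

\textbf{Proof of Theorem \ref{thm3}}: Let $u$ be the minimizer of Lemma \ref{lem4}, and let $y\in\pa\Om$. We may assume $y=0$. The constants below may depend on $u$, $\varphi$ and $\Om$, but not on $y$. For large $T$, let $\La$ be given by Lemma \ref{lem3}, and set
\[
a=\min\Big\{\frac\sigma5,\frac p{4q}\Big\},\qquad \e=\La^{-a},\qquad h=2\|u\|_{L^\infty(\Om)}+1.
\]
Then $\e\le1/2$ and $\e^{-4}\La^{-\sigma}\le\La^{-a}$. The radius $R$ of Proposition \ref{prop} satisfies $c\La^{-1}\le R\le C\La^{-2a}$. The hypotheses of that proposition hold with $m=h+\sup_{\pa\Om\cap B_R}\varphi$, because $m\ge\|u\|_{L^\infty(\Om)}$. Since $\varphi\in C^{0,\beta}(\pa\Om)$, \eqref{step} gives
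\begin{equation}\label{hol}
u(x)\le\varphi(0)+C\La^{-2a\beta}+C\La^{-a/N}+\La|x|\quad\text{a.e. in }\Om\cap B_{R/2}.
\end{equation}
Given a small $t>0$, choose $T$ so that $C_1T^\kappa=t^{-1/2}$. Then $ct^{-1/(2\kappa)}\le\La\le t^{-1/2}$, and $t\le\La^{-2}<R/2$. Hence \eqref{hol} yields
\[
u\le\varphi(0)+Ct^\vartheta\quad\text{a.e. in }\Om\cap B_t,\qquad \vartheta=\min\Big\{\frac12,\ \frac{a\beta}\kappa,\ \frac a{2N\kappa}\Big\}.
\]
The same argument applies to $-u$. So $\varpi_u(t)\le Ct^\vartheta$ for small $t$, and then for all $t$ since $u$ is bounded. By \eqref{HR}, $u\in C^{0,\vartheta}(\ov\Om)$.\QED

\begin{Remark}
The bound $\varpi_u(t)\le Ct^\vartheta$ holds for every minimizer. The special choice of $u$ was needed only in \eqref{HR}. We make no claim that the exponent $\vartheta$ is optimal.
\end{Remark}

\end{document}
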